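\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=460pt,hmarginratio=1:1]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\PL}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\sdisp}{\sigma_{\mathrm{disp}}}
\newcommand{\sson}{\sigma_{\mathrm{son}}}

\begin{document}
\title[Traveling waves in equations of arbitrary type]{Stability and Freezing of Traveling Waves\\ in Semilinear Evolution Equations of Arbitrary Type}
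\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beyn, Otten and Rottmann-Matthes proved that spectrally stable traveling waves of damped wave systems are stable with asymptotic phase. They need a hyperbolic principal part and a noncharacteristic wave speed, and their estimate loses one derivative. We remove all three restrictions. We treat semilinear constant coefficient systems on the line, of any order and any type, subject only to a well-posedness condition of Petrowsky type. For these, spectral stability with gap $\delta$ is equivalent to nonlinear stability with every rate below $\delta$, in $H^s$ for any $s>\frac12$ and without loss. For damped wave systems we deduce convergence of the freezing method, including the acceleration, for both the fixed and the orthogonal phase condition. Examples show that the stability theorem fails for $s=\frac12$ and in two space variables.
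\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

We ask for which evolution equations on the real line the spectrum of a traveling wave decides its nonlinear stability. Our point of departure is the second order system
\begin{equation}\label{eq:wave}
Mu_{tt}=Au_{xx}+f(u,u_x,u_t),\qquad x\in\R,\ t\ge0,\ u(x,t)\in\R^m,
\end{equation}
with a front or pulse $u_\star(x,t)=v_\star(x-\mu_\star t)$. Beyn, Otten and Rottmann-Matthes \cite{BOR} treat it under two structural conditions:
\begin{gather}
M\text{ is invertible, and }M^{-1}A\text{ is diagonalizable with positive eigenvalues},\tag{H}\label{H}\\
A-\mu_\star^2M\text{ is invertible}.\tag{N}\label{N}
\end{gather}
Suppose that $f\in C^3$, $v_\star'\in H^3$, and that the spectrum lies to the left of $\Re\lambda=-\delta$, except for a simple eigenvalue zero. By \cite[Thm.~4.8]{BOR}, perturbations which are small in $H^3\times H^2$ then decay in $H^2\times H^1$, up to a shift of the wave, at every rate $\eta<\delta$. The companion result \cite[Thm.~4.10]{BOR} justifies the freezing method \cite{BT}, which extracts profile and speed from the Cauchy problem, for the fixed phase condition.

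Our first aim is a theorem with no condition on the type of the equation. Consider the subclass
\begin{equation}\label{eq:damped}
Mu_{tt}+Bu_t=Au_{xx}+g(u),
\end{equation}
which contains the examples of \cite{BOR}. Already here \eqref{H} excludes many well-posed models: those with components lacking inertia or diffusion, with Schr\"odinger components, or with Jordan blocks in $A$. We therefore study all systems
\begin{equation}\label{eq:gen}
P(\partial_t,\partial_x)u=f\bigl(Q(\partial_t,\partial_x)u\bigr)
\end{equation}
with matrix polynomials $P$ and $Q$. The only structural hypothesis, Assumption~\ref{ass:W}, says that the Cauchy problem is well posed and semilinear. Theorem~\ref{thm:main} shows that spectral and nonlinear exponential stability are then \emph{equivalent}, with matching rates and no loss of derivatives. For \eqref{eq:wave} it gives stability in $H^{s+1}\times H^s$ for every $s>\frac12$, and it replaces \eqref{N} by a necessary spectral condition. Our second aim is the corresponding result for the freezing method, Theorem~\ref{thm:freeze}. It includes the acceleration and the orthogonal phase condition, both of which are examined numerically in \cite{BOR}; see also \cite[Sect.~2.1]{BO}.

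The earlier results known to us are each tied to a type of equation. They cover parabolic systems \cite{Henry}, partly parabolic systems \cite{GLS}, hyperbolic and parabolic-hyperbolic systems \cite{RM1,RM2}, scalar damped wave equations \cite{GJ,LMPS1}, and Schr\"odinger equations \cite{GJLS,Bengel}. For hyperbolic balance laws, damping estimates serve to recover lost derivatives \cite{FR,Zumbrun,Baerlin}, and characteristic points of scalar laws are treated in \cite{DR}. These last papers concern quasilinear hyperbolic equations, which we do not cover.

As in the Gearhart--Pr\"uss theorem \cite{Pruess}, the main difficulty is a resolvent bound for $|\Im\lambda|\to\infty$. We show that in one space variable it follows from well-posedness and the stability of the end states alone. Every branch of the dispersion relation which is not strongly damped must have the form $\lambda=ip(\omega)+O(1)$ as $\omega\to\infty$, with a real polynomial $p$. Hence wave packets that oscillate rapidly in time cross the core of the wave in bounded time. Different branches do not interact, and the resolvent problem factors into transport problems. In two space variables the spectrum need not determine growth, as Renardy \cite{Renardy} showed for periodic coefficients. Example~\ref{ex:2d} shows that this also happens for localized waves of \eqref{eq:gen}.

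Section~\ref{sec:2} describes the class of equations and Section~\ref{sec:3} their spectra. Section~\ref{sec:4} contains the stability theorems and three counterexamples. The theorems are proved in Appendix~\ref{sec:A}.

\section{Traveling waves in semilinear systems}\label{sec:2}

\subsection{The well-posedness condition}
Let $P(\lambda,\zeta)$ and $Q(\lambda,\zeta)$ be real matrix polynomials of sizes $m\times m$ and $n\times m$. The vector $Qu$ lists the arguments of $f:\R^n\to\R^m$. We always include $u$ itself, so the first $m$ rows of $Q$ form $I_m$.

\begin{assumption}\label{ass:W}
There is $\sigma_0$ such that $P(\lambda,i\omega)$ is invertible for $\Re\lambda\ge\sigma_0$, $\omega\in\R$, and
\[
\sup\bigl\{|Q(\lambda,i\omega)P(\lambda,i\omega)^{-1}|:\Re\lambda\ge\sigma,\ \omega\in\R\bigr\}\to0\quad\text{as }\sigma\to\infty.
\]
\end{assumption}

For a constant matrix $V$ we have $P-VQ=(I-VQP^{-1})P$. Thus the assumption passes from $P$ to $P-VQ$. Moreover, $I-VQP^{-1}$ is invertible for all complex $V$ with $|V|\le R$ exactly if $|QP^{-1}|<1/R$. Hence Assumption~\ref{ass:W} is equivalent to Petrowsky's condition for all the linear equations $Pu=VQu$, locally uniformly in $V\in\C^{m,n}$: the roots $\lambda$ of $\det(P-VQ)(\lambda,i\omega)$ have real parts bounded above.

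\subsection{Examples}
\begin{proposition}\label{prop:ex}
\textup{(i)} For \eqref{eq:wave}, with $P=\lambda^2M-\zeta^2A$ and $Qu=(u,u_x,u_t)$, Assumption~\ref{ass:W} is equivalent to \eqref{H}.

\textup{(ii)} For \eqref{eq:damped}, with $P=\lambda^2M+\lambda B-\zeta^2A$ and $Qu=u$, it holds in each of the following cases:
\begin{itemize}
\item[(a)] $M,A$ are symmetric positive semidefinite, and $B+B^\top$ is positive definite on $\ker M$;
\item[(b)] $M=0$, $B=I$, and $A+A^\top$ is positive semidefinite;
\item[(c)] $M=B=I$, and $A=I+J$ with $J^2=0$.
\end{itemize}

\textup{(iii)} It holds for $u_t=u_{xx}+f(u,u_x)$ and for $u_{tt}+u_{xxxx}=f(u,u_x,u_{xx},u_t)$. It is preserved when finitely many systems are coupled arbitrarily through $f$.
\end{proposition}

\begin{proof}
Let $\sigma=\Re\lambda>0$ and $\nu>0$. Splitting into linear factors gives
\begin{equation}\label{eq:elem}
|\lambda^2+\nu^2\omega^2|\ge\sigma\max(|\lambda|,\nu|\omega|).
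\end{equation}
So \eqref{H} suffices in (i). Conversely, $\omega=0$ shows that $M$ is invertible, and homogeneity gives $|(\lambda^2+M^{-1}A)^{-1}|\le C/\sigma$ for all $\sigma>0$. This excludes eigenvalues outside $(0,\infty)$ and Jordan blocks.

In (a) we have $\Re(\bar\lambda z^HPz)\ge|\lambda|^2\Re z^H(\sigma M+B)z\ge c|\lambda|^2|z|^2$ for large $\sigma$. In (b), $\Re z^HPz\ge\sigma|z|^2$. In (c), $P^{-1}=p^{-1}I-\omega^2p^{-2}J$ with $p=\lambda^2+\lambda+\omega^2$, and \eqref{eq:elem} applies. For (iii) use $|\lambda+\omega^2|\ge\sigma+\omega^2$, and \eqref{eq:elem} with $\omega^2$ in place of $\omega$. In a coupled system $QP^{-1}$ is block diagonal up to the order of its rows.
\end{proof}

\subsection{Waves and their perturbations}
We fix $s>\frac12$ and put $\kappa=\lceil s\rceil$.

\begin{assumption}\label{ass:R}
We have $f\in C^{\kappa+1}$, and $v_\star(x-\mu_\star t)$ is a nonconstant solution of \eqref{eq:gen}. The function $w_\star=Q(-\mu_\star\partial_\xi,\partial_\xi)v_\star$ has limits at $\pm\infty$ and satisfies $w_\star'\in H^\kappa$.
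\end{assumption}

For \eqref{eq:wave}, the smoothness hypotheses of \cite{BOR} imply this for all $s\le2$.

By a \emph{solution} on $J=[0,T]$ or $J=[0,\infty)$ we mean a distributional solution $u$ of \eqref{eq:gen} in the interior of $\R\times J$ whose \emph{deviation}
\[
w(t)=(Qu)(\cdot+\mu_\star t,t)-w_\star
\]
belongs to $C(J;H^s)$. Section~\ref{sec:A1} shows that small solutions exist and are parametrized, through Duhamel's formula, by those of a linear constant coefficient equation.

\section{Spectra of traveling waves}\label{sec:3}

\subsection{Dispersion set, sonic set and eigenvalues}
In the frame $\xi=x-\mu_\star t$ the symbols become $P_\star(\lambda,\zeta)=P(\lambda-\mu_\star\zeta,\zeta)$ and $Q_\star(\lambda,\zeta)=Q(\lambda-\mu_\star\zeta,\zeta)$. They again satisfy Assumption~\ref{ass:W}. With $V=Df(w_\star)$, linearization at the wave gives the operator polynomial
\[
\PL(\lambda)=P_\star(\lambda,\partial_\xi)-V(\xi)Q_\star(\lambda,\partial_\xi).
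\]
We fix its coefficients at a point $\xi\in[-\infty,\infty]$ and set
\[
P^\xi=P_\star-V(\xi)Q_\star,\qquad G^\xi(\lambda,\omega)=Q_\star(\lambda,i\omega)P^\xi(\lambda,i\omega)^{-1},\qquad \Gamma^\xi(\lambda)=\lim_{|\omega|\to\infty}G^\xi(\lambda,\omega).
\]
The limit exists for large $\Re\lambda$ and defines a rational function, see Lemma~\ref{lem:rat}(c). For $\xi=\pm\infty$ we write $P^\pm,G^\pm,\Gamma^\pm$.

\begin{definition}\label{def:spec}
(a) The \emph{dispersion set} $\sdisp$ consists of all $\lambda$ with $\det P^\pm(\lambda,i\omega)=0$ for some $\omega\in\R$ and some sign.

(b) The \emph{sonic set} $\sson$ consists of the poles of the functions $\Gamma^\xi$, $\xi\in\R$.

(c) A number $\lambda$ is an \emph{eigenvalue} if $\PL(\lambda)z=0$ for some $z\ne0$ with $Q_\star(\lambda,\partial_\xi)z\in L^2$. Differentiating the profile equation gives $\PL(0)v_\star'=0$. The eigenvalue $0$ is \emph{simple} if $v_\star'$ spans its eigenspace and there is no $z_1$ with
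\begin{equation}\label{eq:chain}
w_1:=Q_\star z_1+\dot Q_\star v_\star'\in L^2,\qquad P_\star z_1+\dot P_\star v_\star'=Vw_1.
\end{equation}
Here the dot is the $\lambda$-derivative, and the operators are evaluated at $(0,\partial_\xi)$.

(d) The wave is \emph{spectrally stable with gap $\delta>0$} if $0$ is simple and the half plane $\Re\lambda>-\delta$ contains no other eigenvalue and no point of $\sdisp\cup\sson$.
\end{definition}

The sonic set comes from short waves which travel with speed $\mu_\star$ and never leave the core. Essential spectrum of this kind is familiar from operator matrices of mixed order \cite{ALMS}.

\subsection{The sonic set of the second order system}
\begin{proposition}\label{prop:son}
Consider \eqref{eq:wave} under \eqref{H}. If \eqref{N} holds, then $\sson$ is empty. Otherwise let $\Pi$ be the spectral projector of $M^{-1}A$ for the eigenvalue $\mu_\star^2$. Then $\sson$ consists of the eigenvalues of the maps
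\[
Z(\xi)=\tfrac12\Pi M^{-1}\bigl(D_3f-\mu_\star^{-1}D_2f\bigr)(w_\star(\xi)):\operatorname{ran}\Pi\to\operatorname{ran}\Pi,\qquad\xi\in\R.
\]
\end{proposition}

\begin{proof}
On the eigenspace of $M^{-1}A$ for $\nu^2$, the symbol $M^{-1}P_\star$ equals $\lambda^2-2i\mu_\star\omega\lambda+(\nu^2-\mu_\star^2)\omega^2$. Hence $Q_\star P_\star^{-1}\to0$ as $|\omega|\to\infty$ under \eqref{N}. Otherwise the limit is $\lambda^{-1}E\Pi M^{-1}$ with $E=\frac12(0,-\mu_\star^{-1}I,I)^\top$, and so $\Gamma^\xi(\lambda)=E(\lambda-Z(\xi))^{-1}\Pi M^{-1}$. Finally, $E$ is injective and $\Pi M^{-1}$ maps onto $\operatorname{ran}\Pi$.
\end{proof}

Under \eqref{N} the functions $z,z_1$ in Definition~\ref{def:spec} lie in $H^2$. The spectral hypotheses \cite[Assumptions 4.6, 4.7]{BOR} therefore imply spectral stability with gap $\delta$.

\section{Stability of traveling waves}\label{sec:4}

\subsection{Stability with asymptotic phase}
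The appropriate Cauchy data for \eqref{eq:gen} depend on the type of the system. To cover all types at once, we measure a perturbation by its size during the first unit of time.

\begin{definition}\label{def:stab}
The wave is \emph{stable in $H^s$ with rate $\eta$} if there are $\rho,C>0$ with the following property. Every solution on $[0,1]$ with $\eps:=\sup_{0\le t\le1}\|w(t)\|_{H^s}\le\rho$ extends uniquely to a solution on $[0,\infty)$, and for some $\varphi\in\R$
\[
|\varphi|\le C\eps,\qquad\|(Qu)(\cdot,t)-w_\star(\cdot-\mu_\star t-\varphi)\|_{H^s}\le C\eps e^{-\eta t}\quad\text{for all }t\ge0.
\]
\end{definition}

\begin{theorem}[Equivalence of spectral and nonlinear stability]\label{thm:main}
Let $s>\frac12$ and $\delta>0$, and let Assumptions~\ref{ass:W} and~\ref{ass:R} hold. The wave is spectrally stable with gap $\delta$ if and only if it is stable in $H^s$ with every rate $\eta\in(0,\delta)$.
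\end{theorem}

In particular, the supremum of the nonlinear rates equals the spectral gap. In a given example, local well-posedness bounds $\eps$ by a norm of the initial data. For \eqref{eq:wave} with $u(\cdot,0)=u_0$ and $u_t(\cdot,0)=v_0$ this norm is
\[
\eps_0=\|u_0-v_\star\|_{H^{s+1}}+\|v_0+\mu_\star v_\star'\|_{H^s}.
\]

\begin{theorem}[Second order systems]\label{thm:wave}
Let \eqref{eq:wave} satisfy \eqref{H} and Assumption~\ref{ass:R} for some $s>\frac12$. The wave is spectrally stable with gap $\delta$ if and only if for each $\eta\in(0,\delta)$ there are $\rho,C>0$ such that the following holds. For $\eps_0\le\rho$ the Cauchy problem has a unique global solution, and there is $\varphi$ with $|\varphi|\le C\eps_0$ and
\[
\|u(\cdot,t)-v_\star(\cdot-\mu_\star t-\varphi)\|_{H^{s+1}}+\|u_t(\cdot,t)+\mu_\star v_\star'(\cdot-\mu_\star t-\varphi)\|_{H^s}\le C\eps_0e^{-\eta t},\quad t\ge0.
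\]
\end{theorem}

Each of the cases $s=1$ and $s=2$ contains the estimate of \cite[Thm.~4.8]{BOR}. The first enlarges the class of data, and the second strengthens the conclusion.

\subsection{Stability of the freezing method}
Following \cite{BOR}, we insert $u(x,t)=v(x-\gamma(t),t)$ into \eqref{eq:wave} and obtain
\begin{equation}\label{eq:frozen}
\begin{gathered}
Mv_{tt}=(A-\mu_1^2M)v_{\xi\xi}+2\mu_1Mv_{\xi t}+\mu_2Mv_\xi+f(v,v_\xi,v_t-\mu_1v_\xi),\qquad\gamma_t=\mu_1,\quad\mu_{1,t}=\mu_2,\\
v(\cdot,0)=u_0,\qquad v_t(\cdot,0)=v_0+\mu_1(0)u_0',\qquad\gamma(0)=0.
\end{gathered}
\end{equation}
The system is closed by the fixed or the orthogonal phase condition,
\begin{align}
\langle v-\hat v,\hat v'\rangle_{L^2}&=0,\label{eq:fix}\\
\langle v_t,v_\xi\rangle_{L^2}&=0.\label{eq:orth}
\end{align}
Either one also determines $\mu_1(0)$. For \eqref{eq:fix} we need the conditions of \cite{BOR} on the template $\hat v$.

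\begin{assumption}\label{ass:T}
We have $\hat v\in v_\star+H^1$, $\langle v_\star-\hat v,\hat v'\rangle_{L^2}=0$ and $\langle v_\star',\hat v'\rangle_{L^2}\ne0$.
\end{assumption}

We write $\mathcal{CH}^2=\bigcap_{j=0}^2C^{2-j}([0,\infty);H^j)$.

\begin{theorem}[Freezing with either phase condition]\label{thm:freeze}
Let \eqref{eq:wave} satisfy \eqref{H} and Assumption~\ref{ass:R} with $s=1$, and let the wave be spectrally stable with gap $\delta$. Impose either \eqref{eq:orth}, or \eqref{eq:fix} with Assumption~\ref{ass:T} and $\langle u_0-\hat v,\hat v'\rangle_{L^2}=0$. For each $\eta\in(0,\delta)$ there are $\rho,C>0$ such that for $\eps_0\le\rho$ the system \eqref{eq:frozen} has exactly one solution with $v\in v_\star+\mathcal{CH}^2$ and $\gamma\in C^2$. It satisfies
\[
\|v(\cdot,t)-v_\star(\cdot+\beta_\infty)\|_{H^2}+\|v_t(\cdot,t)\|_{H^1}+|\mu_1(t)-\mu_\star|+|\mu_2(t)|\le C\eps_0e^{-\eta t},\quad t\ge0,
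\]
where $\beta_\infty=0$ for \eqref{eq:fix} and $|\beta_\infty|\le C\eps_0$ for \eqref{eq:orth}.
\end{theorem}

\subsection{Sharpness of the hypotheses}
In the first two examples $u_1$ solves the Nagumo wave equation
\[
\tfrac14u_{1,tt}+u_{1,t}=u_{1,xx}+u_1(1-u_1)(u_1-\tfrac14).
\]
Its front $v_\star$ increases strictly from $0$ to $1$ and has speed $\mu_\star\in(-1,0)$, see \cite{BOR}. It is spectrally stable with a positive gap \cite{LMPS2}. We add a second equation and consider the wave $(v_\star,0)$.

\begin{example}[The sonic set cannot be ignored]
Let $b(u_1)=1-8u_1(1-u_1)$ and
\[
(\partial_t+\mu_\star\partial_x+b(u_1))q=0,\qquad q=(\partial_t-\mu_\star\partial_x+1)u_2.
\]
The system for $(u_1,u_2)$ has the form \eqref{eq:wave} and satisfies \eqref{H}. The new diagonal block of $\PL(\lambda)$ is $(\lambda+b(v_\star))(\lambda+1-2\mu_\star\partial_\xi)$. It is injective for every $\lambda$, and its dispersion set is the line $\Re\lambda=-1$. Thus all hypotheses of \cite[Thm.~4.8]{BOR} except \eqref{N} hold. But if $u_1$ is the front, then $q(\xi,t)=e^{-b(v_\star(\xi))t}q(\xi,0)$ grows exponentially where $v_\star$ is near $\frac12$. Proposition~\ref{prop:son} gives $\sson=(-1,1]$.
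\end{example}

\begin{example}[Failure for $s=\frac12$]
Let $(\partial_t-\partial_x+1)q=q^2$ with $q=(\partial_t+\partial_x+1)u_2$. The wave is spectrally stable with a positive gap. There are $q_0\in C_c^\infty$, arbitrarily small in $H^{1/2}$, with $0\le q_0\le2$ and $q_0=2$ on some interval. For the data $u_2=0$, $u_{2,t}=q_0$, integration along characteristics shows that $\|q(t)\|_{L^2}\to\infty$ as $t\to\ln2$.
\end{example}

\begin{example}[Failure in two space variables]\label{ex:2d}
For $x\in\R^2$, $u\in\R$ and $z\in\C\cong\R^2$ consider
\[
u_t=-(1-\Delta-3u^2)(u-\Delta u-u^3),\qquad(\partial_t+1+i\partial_1^2)q-\partial_2z=g(u)q,\qquad q:=(1-\partial_1^2)z.
\]
Writing $\Op$ for Fourier multipliers, the second equation reads
\[
q_t=(i\Op(\phi)-1+g(u))q,\qquad\phi(\omega)=\omega_1^2+\frac{\omega_2}{1+\omega_1^2}.
\]
Hence Assumption~\ref{ass:W} holds with $\omega\in\R^2$ and $Q(u,z)=(u,z,\nabla u,\Delta u,q)$.

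Let $U$ be the positive, radially decreasing ground state of $U-\Delta U=U^3$. The self-adjoint operator $L_0=1-\Delta-3U^2$ has essential spectrum $[1,\infty)$, and $\partial_1U,\partial_2U$ span its kernel \cite{Weinstein,Kwong}. Take a smooth even function $\varrho$ with $\varrho=0$ near $0$ and $\varrho(r)=|r|$ for $|r|\ge1$. Put
\[
\psi=e^{-(1+i)\varrho/2},\qquad b(x)=2+4i(\psi''/\psi)(|x|).
\]
Then $b\in C_c^\infty$ is radial and constant near $0$, so $b=g(U)$ for some smooth $g:\R\to\C$. The linearization at the steady state $(U,0)$ is $\operatorname{diag}(-L_0^2,L)$ with $L=i\Op(\phi)-1+b$.

\emph{The $L^2$-spectrum of $L$ lies in $\Re\lambda\le-1$.} Let $\Re\lambda>-1$ and $R=(\lambda+1-i\Op(\phi))^{-1}$. We first show that $bR$ is compact. It suffices to treat $b\Op(1_E)$ for the sets $E=\{|\phi|\le c\}$. The slice of $E$ at height $\omega_2$ is empty for large $\omega_2>0$. As $\omega_2\to-\infty$ it consists of two intervals on which $|\partial_1\phi|\ge2|\omega_1|\to\infty$, so its length tends to zero. If all slices of a set $E'$ have length at most $\eps$, then $\sup_{x_1}\|\Op(1_{E'})y(x_1,\cdot)\|_{L^2}\le\sqrt\eps\|y\|_{L^2}$ by Cauchy--Schwarz. Thus $b\Op(1_E)$ is the norm limit of the Hilbert--Schmidt operators obtained by truncating $E$.

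It remains to exclude $y=bRy$ with $y\ne0$. For fixed $\omega_1$ and $t\ge0$, the multiplier $e^{it\phi}$ translates towards decreasing $x_2$. So $R$ preserves support in any half plane $\{x_2\le a\}$. Let $a$ be the maximum of $x_2$ on the support of $y$, and let $\chi_\eps$ be the indicator of $\{a-\eps<x_2\le a\}$. Then $0\ne\chi_\eps y=\chi_\eps bR\chi_\eps y$. This is impossible, since $\|\chi_\eps bR\|\to0$ by compactness.

\emph{The steady state is unstable.} For $\omega^k=(k,(1+k^2)^2)$ we have, pointwise in $\omega$,
\[
\phi(\omega^k+\omega)-\phi(\omega^k)=\frac{(2k\omega_1+\omega_1^2)^2+\omega_2}{1+(k+\omega_1)^2}\to4\omega_1^2 .
\]
By the Dyson series, $e^{-i\omega^k\cdot x}e^{t(L-i\phi(\omega^k))}e^{i\omega^k\cdot x}\to e^{tL_\infty}$ strongly in $L^2$, where $L_\infty=-4i\partial_1^2-1+b$. The functions $\psi(x_1)\chi(kx_2)$ with $\chi\in C_c^\infty$ show that $1$ is an approximate eigenvalue of $L_\infty$. Testing with $|\omega^k|^{-s}e^{i\omega^k\cdot x}$ times Schwartz functions now gives $\|e^{tL}\|_{H^s\to H^s}\ge\|e^{tL_\infty}\|_{L^2\to L^2}\ge e^t$ for every $s\ge0$. By uniform boundedness, $e^{tL}$ has unbounded orbits with arbitrarily small data. Together with $u=U$ they solve the nonlinear system.

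So $(U,0)$ is unstable, although its spectrum has a gap and zero is a semisimple eigenvalue caused only by translations.
\end{example}

\appendix
\section{Proof of the stability theorems}\label{sec:A}

Assumptions~\ref{ass:W} and~\ref{ass:R} hold throughout, and $\|\cdot\|_s$ is the norm of $H^s$. We abbreviate
\[
G=G^+,\quad\Gamma=\Gamma^+,\quad W=V-V(+\infty),\quad W_-=W(-\infty),\quad\Delta(\lambda,\omega)=\det P^+(\lambda,i\omega).
\]
Let $d$ be the degree of $\Delta$ in $\lambda$, and write $G(\lambda)=\Op(G(\lambda,\cdot))$. The function $W$ lies in $C_b^\kappa$, and its derivatives vanish at infinity. From $P^\xi=P^+-W(\xi)Q_\star$ we get the identities of rational functions
\begin{equation}\label{eq:feedback}
(I-GW(\xi))G^\xi=G,\qquad(I-GW(\xi))(I+G^\xi W(\xi))=I,\qquad\xi\in[-\infty,\infty].
\end{equation}
With $\Omega=\{\Re\lambda>-\delta\}$ we shall use the condition
\begin{equation}\label{D}
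\sdisp\cap\Omega=\emptyset.\tag{D}
\end{equation}

\subsection{Constant coefficient estimates and Duhamel's formula}\label{sec:A1}
In this subsection $\delta$ is any real number for which \eqref{D} holds. By Assumption~\ref{ass:W} there always is one, possibly negative.

Part (a) of the next lemma is an inequality of Bernstein--Walsh type. Part (b) is the argument of LeVeque and Trefethen \cite{LT} for the Kreiss matrix theorem.

\begin{lemma}\label{lem:rat}
Let $r$ be rational with at most $d$ poles, counted with multiplicity. Suppose that $r(\infty)=0$ and $|r|\le a$ on $\Re\lambda\ge\sigma$.
\begin{itemize}
\item[(a)] If $\Re\lambda\le\sigma$ and $\lambda$ has distance at least $\varrho>0$ from the poles, then $|r(\lambda)|\le a\bigl(1+2(\sigma-\Re\lambda)/\varrho\bigr)^d$.
\item[(b)] The inverse Laplace transform of $r$ is bounded by $2da\,e^{\sigma t}/t$ for $t>0$.
\item[(c)] Let a rational function of $(\lambda,y)$ be locally bounded in $\lambda$ on an open half plane, uniformly for large $y>0$. As $y\to\infty$, it converges there locally uniformly to a rational function.
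\end{itemize}
\end{lemma}

\begin{proof}
(a) Multiply $r$ by $\prod_j(\lambda-\lambda_j)/(\lambda-2\sigma+\bar\lambda_j)$, where $\lambda_j$ are the poles. By the maximum principle the product is bounded by $a$ on $\Re\lambda\le\sigma$. Now use $|\lambda-2\sigma+\bar\lambda_j|\le|\lambda-\lambda_j|+2(\sigma-\Re\lambda)$.

(b) Integrating by parts, the transform is $-(2\pi it)^{-1}\int_{\Re\lambda=\sigma}e^{\lambda t}r'(\lambda)\,d\lambda$. On this line each of $\Re r$ and $\Im r$ is constant or takes every value at most $2d$ times. Hence $\int|r'|\,|d\lambda|\le8da$.

(c) Boundedness implies that the $y$-degree of the numerator is at most that of the denominator. This gives a rational limit for all but finitely many $\lambda$, the same for $y\to\pm\infty$. Vitali's theorem does the rest.
\end{proof}

For fixed $\omega$, the entries of $G^\pm(\cdot,\omega)$ vanish at infinity by Assumption~\ref{ass:W}. Their poles are roots of $\det P^\pm(\cdot,i\omega)$. For every $\eta<\delta$, part (a) therefore gives the following on $\{\Re\lambda\ge-\eta\}\times\R$:
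\begin{gather}
G^+\text{ and }G^-\text{ are bounded},\label{eq:bdd}\\
G(\lambda,\omega)\to0\text{ uniformly as the distance from $\lambda$ to the roots of $\Delta(\cdot,\omega)$ tends to }\infty.\label{eq:far}
\end{gather}
For \eqref{eq:far}, choose $\sigma$ so large that $a$ is small, and then take $\varrho\ge2(\sigma+\eta)$.

The function $\sigma\mapsto\sup\{|G(\lambda,\omega)|:\Re\lambda\ge\sigma,\,\omega\in\R\}$ is semialgebraic and tends to zero. Hence it is $O(\sigma^{-\theta})$ for some $\theta\in(0,1]$, see \cite[App.~A.2]{Hoermander}. Let $K(t)$ be the multiplier whose symbol is the inverse Laplace transform of $G(\cdot,\omega)$. We use Lemma~\ref{lem:rat}(b) with $\sigma=1/t$ for small $t$, and with $\sigma=-\eta$ otherwise. This gives
\begin{equation}\label{eq:K}
\|K(t)\|_{H^s\to H^s}\le C_\eta t^{\theta-1}e^{-\eta t},\qquad t>0,\ \eta<\delta.
\end{equation}
By dominated convergence $K$ is strongly continuous for $t>0$. We write $K*g(t)=\int_0^tK(t-t')g(t')\,dt'$.

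For $w,g\in C(J;H^s)$ we say that $w$ is \emph{driven by} $g$ if its first block $z$ satisfies $w=Q_\star(\partial_t,\partial_\xi)z$ and $P^+(\partial_t,\partial_\xi)z=g$ in distributions. A \emph{free wave} is a function driven by $0$. The Fourier--Laplace transform shows that $K*g$ is driven by $g$. Hence $w$ is driven by $g$ exactly if $w-K*g$ is a free wave.

\begin{lemma}\label{lem:free}
A free wave on an interval containing $[0,1]$ is determined by its restriction to $[0,1]$. Every free wave $h$ on $[0,1]$ extends to $[0,\infty)$, and $\|h(t)\|_s\le C_\eta e^{-\eta t}\sup_{[0,1]}\|h\|_s$ for $\eta<\delta$.
\end{lemma}

\begin{proof}
Take the Fourier transform in $\xi$. For almost every $\omega$ we have $P^+(\partial_t,i\omega)\hat z=0$, hence $\Delta(\partial_t,\omega)\hat z=0$. So $\hat z$ and $\hat h=Q_\star(\partial_t,i\omega)\hat z$ are exponential polynomials in $t$. This gives uniqueness and defines the extension.

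Let $a=1/(d+1)$, and let $\lambda_1,\dots,\lambda_d$ be the roots of $\Delta(\cdot,\omega)$. The sequence $j\mapsto\hat h(t+ja,\omega)$ obeys the recursion with characteristic polynomial $\prod_l(x-e^{a\lambda_l})$. The companion matrices are bounded uniformly in $\omega$ and have spectral radius at most $e^{-a\delta}$. By Cramer's rule and Cauchy's formula on $|x|=e^{-a\eta}$, their $j$-th powers are $O(e^{-a\eta j})$, uniformly in $\omega$. Therefore
\[
h(t+ja)=\sum_{l=0}^{d-1}\Op(b_{jl})h(t+la),\qquad0\le t\le2a,\qquad\|b_{jl}\|_{L^\infty}\le Ce^{-a\eta j}.
\]
All times on the right lie in $[0,1]$. Continuity in $H^s$ and the estimate follow.
\end{proof}

\begin{lemma}\label{lem:F}
The map $F(w)=f(w_\star+w)-f(w_\star)-V(+\infty)w$ is $C^1$ from $H^s$ to $H^s$, with $F(0)=0$ and $DF(0)=W$.
\end{lemma}

\begin{proof}
Since $H^s$ is an algebra, it suffices to show that $w\mapsto g(w_\star+w)-g(w_\star)$ is continuous on $H^s$ for $g\in C^\kappa$, and to take $g=Df$.

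For $s=1$ this follows from the chain rule. For $s<1$ use the $L^2$-norm together with the norm of the differences $w(\xi+y)-w(\xi)$ in $L^2(\R\times(-1,1),|y|^{-1-2s}d\xi\,dy)$. If $w_k\to w$ in $H^s$, the differences of $g(w_\star+w_k)$ converge pointwise. They are dominated by a constant times the sum of the moduli of those of $w_\star$ and $w_k$, which converges in this $L^2$-space. Generalized dominated convergence applies.

For $s>1$ use induction on $\kappa$. The $\xi$-derivative is $[Dg(w_\star+w)-Dg(w_\star)](w_\star'+w')+Dg(w_\star)w'$. The bracket is continuous in $w$ with values in $H^{\kappa-1}$, and both $H^{\kappa-1}$ and $C_b^{\kappa-1}$ act on $H^{s-1}$ by multiplication.
\end{proof}

A function $u$ is a solution exactly if its deviation is driven by $F(w)$, that is, if
\begin{equation}\label{eq:volterra}
w=h+K*F(w)\quad\text{for a free wave }h.
\end{equation}
For given $h$, this equation has at most one solution, by \eqref{eq:K} and Gronwall's lemma. Put $\K w=K*(Ww)$. Then $I-\K$ is invertible on $C([0,T];H^s)$ by the Neumann series. By the inverse function theorem, \eqref{eq:volterra} is solvable on $[0,T]$ for small $h$, and $w=(I-\K)^{-1}h+o(h)$.

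\subsection{Fredholm properties}\label{sec:A2}
From now on $\delta>0$. Under \eqref{D} the operators
\[
\T(\lambda)=I-G(\lambda)W,\qquad\lambda\in\Omega,
\]
form a holomorphic family on $L^2$ and on $H^s$, by \eqref{eq:bdd}.

\begin{lemma}\label{lem:fred}
Assume \eqref{D} and let $\lambda\in\Omega$.
\begin{itemize}
\item[(a)] We have $\lambda\in\sson$ exactly if $I-\Gamma(\lambda)W(\xi)$ is singular for some $\xi\in\R$.
\item[(b)] If $\lambda\notin\sson$, then $\T(\lambda)$ is Fredholm on $L^2$. Moreover, $w\in L^2$ and $\T(\lambda)w\in H^\kappa$ imply $w\in H^\kappa$.
\item[(c)] The map $z\mapsto Q_\star(\lambda,\partial_\xi)z$ is a bijection from the eigenspace at $\lambda$ onto $\ker\T(\lambda)$. A function $w_1\in L^2$ occurs in \eqref{eq:chain} exactly if $\T(0)w_1+\dot\T(0)w_\star'=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:bdd}, $\Gamma^\pm$ have no poles in $\Omega$. Let $\omega\to\infty$ in both identities \eqref{eq:feedback}.

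(b) We use the classical Wiener--Hopf parametrix. By (a) and \eqref{eq:feedback}, the matrix $a(\xi)=I-\Gamma(\lambda)W(\xi)$ is invertible on $[-\infty,\infty]$. The symbol $G_0=G(\lambda,\cdot)-\Gamma(\lambda)$ is continuous and vanishes at infinity. Let $\chi$ be the indicator of $(-\infty,0)$. The commutator $[\Op(G_0),\chi]$ is compact, and so are the products of $\Op(G_0)$ with bounded functions vanishing at infinity. Both facts follow on approximating $\Op(G_0)$ in norm by convolutions with $C_c$-kernels. Modulo compact operators we obtain
\[
a^{-1}\T(\lambda)=I-a^{-1}\Op(G_0)W\equiv(1-\chi)+\Op(b)\chi,\qquad b(\omega)=a(-\infty)^{-1}\bigl(I-G(\lambda,\omega)W_-\bigr).
\]
The matrix $b$ is invertible by \eqref{D} and \eqref{eq:feedback}, and it tends to $I$ at infinity. So $(1-\chi)+\Op(b^{-1})\chi$ is a two-sided parametrix of $a^{-1}\T(\lambda)$.

As the kernel is finite dimensional and the range is closed, $\|w\|_0\le C(\|\T w\|_0+\|w\|_{-1})$. Applied to difference quotients, this shows that $\T w\in H^1$ implies $w\in H^1$. Higher regularity follows inductively from
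\begin{equation}\label{eq:comm}
\T\partial_\xi^jw=\partial_\xi^j\T w+G(\lambda)[\partial_\xi^j,W]w,\qquad j\le\kappa.
\end{equation}

(c) The first block $R=(P^+)^{-1}$ of $G$ is a bounded multiplier, and $G=Q_\star R$. With $w=Q_\star z$, the eigenvalue equation reads $z=RWw$. This proves the first claim. Since $v_\star'=RWw_\star'$ at $\lambda=0$, the second equation in \eqref{eq:chain} reads $z_1=RWw_1+\dot RWw_\star'$. The first then becomes $w_1=GWw_1+\dot GWw_\star'$.
\end{proof}

\subsection{Large spectral parameters}\label{sec:A3}
The following proposition is the central step.

\begin{proposition}\label{prop:HF}
Assume \eqref{D} and let $\eta<\delta$. For $\Re\lambda\ge-\eta$ and $|\lambda|$ large, $\T(\lambda)$ is invertible on $L^2$ with uniformly bounded inverse.
\end{proposition}

For large $\Re\lambda$ this follows from the Neumann series. So it suffices to prove the bound, for large $k$, along any sequence
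\[
\lambda_k=\sigma_k+i\tau_k,\qquad-\eta\le\sigma_k\to\sigma\in\R,\qquad\tau_k\to+\infty\ \text{ or }\ \tau_k\to-\infty.
\]
We fix such a sequence and first describe the symbol along it.

\begin{lemma}\label{lem:dec}
There are finitely many rational matrix functions $\Gamma_j$ vanishing at infinity, and real numbers $\omega_{jk},c_{jk}$ with $|c_{jk}|\ge c_0>0$, such that:
\begin{itemize}
\item[(a)] $\Gamma_j$ and $(I-\Gamma_jW_-)^{-1}\Gamma_j$ have no poles in $\Omega$;
\item[(b)] for each $R$, the intervals $I_{jk}(R)=\{\omega:|c_{jk}(\omega-\omega_{jk})|\le R\}$ with different $j$ are disjoint for large $k$;
\item[(c)] $\sup_{\omega\in\R}\bigl|G(\lambda_k,\omega)-\sum_j\Gamma_j(\sigma-ic_{jk}(\omega-\omega_{jk}))\bigr|\to0$ as $k\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the branches.} The roots of $\Delta(\cdot,\omega)$ can be unbounded only as $\omega\to\pm\infty$, or as $\omega$ approaches a real zero $\omega_0$ of the leading coefficient. We parametrize the corresponding one-sided neighborhoods by $\omega(y)=\pm y$ or $\omega(y)=\omega_0\pm1/y$ with $y>y_0$, and call them \emph{ends}. For large $y_0$ they are disjoint, and outside the ends the roots are bounded.

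On each end, Puiseux's theorem represents the roots as $\Lambda(y^{1/q})$, with finitely many series $\Lambda(x)=\sum_{l\le l_0}a_lx^l$ converging for large $|x|$. We claim that for each root either
\begin{equation}\label{eq:branch}
\Re\Lambda(y^{1/q})\to-\infty,\qquad\text{or}\qquad\Lambda(y^{1/q})=ip(y)+O(1)
\end{equation}
with a real polynomial $p$ satisfying $p(0)=0$. The argument is the classical one for roots of hyperbolic polynomials, cf.\ \cite[Sect.~12.4]{Hoermander}.

The identity $\Delta(\Lambda(x),\omega(x^q))=0$ holds for all large complex $x$. By \eqref{D}, $\Re\Lambda(x)\le-\delta$ whenever $x^q$ is real. If the first alternative fails, all $a_l$ with $l>0$ must therefore be imaginary. Suppose that $a_l\ne0$ for some $l>0$ not divisible by $q$, and take the largest such $l$. At $x=re^{\pm i\pi/q}$ the higher terms are imaginary, so
\[
\Re\Lambda(x)=\mp\Im(a_l)\sin(\pi l/q)\,r^l+o(r^l).
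\]
For one of the signs this tends to $+\infty$, although $x^q=-r^q$ is real. This proves \eqref{eq:branch}.

\emph{Step 2: the intervals.} Let $j$ index the distinct pairs consisting of an end and a polynomial $p_j\ne0$ occurring there in \eqref{eq:branch}, such that $p_j(y)$ has the sign of $\tau_k$ for large $y$ and $k$. Define $\phi_j$ on that end by $\phi_j(\omega(y))=p_j(y)$. As $y\to\infty$, the quantity $|\phi_j'|$ tends to a positive or infinite limit, and $\phi_j''/(\phi_j')^2=O(1/|p_j(y)|)\to0$.

Let $\psi_j$ be the inverse of $\phi_j$ for large $y$, and set
\[
\omega_{jk}=\psi_j(\tau_k),\qquad c_{jk}=\phi_j'(\omega_{jk}).
\]
Since $(\log|\psi_j'|)'=-(\phi_j''/(\phi_j')^2)\circ\psi_j\to0$, we have
\begin{equation}\label{eq:lin}
c_{jk}\bigl(\psi_j(\tau_k+a)-\omega_{jk}\bigr)\to a\quad\text{locally uniformly in }a\in\R.
\end{equation}
Thus $I_{jk}(R)$ eventually lies in its end. Uniformly on it, $y\to\infty$ and $\phi_j(\omega)-\tau_k=c_{jk}(\omega-\omega_{jk})+o(1)$. Different ends are disjoint, and two different polynomials at the same end satisfy $|p_j-p_l|\to\infty$. This gives (b).

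\emph{Step 3: the limits.} By \eqref{eq:bdd} and Lemma~\ref{lem:rat}(c), the limits
\[
\Gamma_j^\pm(z)=\lim_{y\to\infty}G^\pm(z+ip_j(y),\omega(y))
\]
exist locally uniformly in $\Omega$ and are rational. They vanish at infinity by Assumption~\ref{ass:W}. Put $\Gamma_j=\Gamma_j^+$. Then $\Gamma_j^-=(I-\Gamma_jW_-)^{-1}\Gamma_j$ by \eqref{eq:feedback}, which gives (a).

Taking $z=\lambda_k-i\phi_j(\omega)$ and using Step 2, we see that $G(\lambda_k,\omega)$ differs from the $j$-th term in (c) by $o(1)$, uniformly on $I_{jk}(R)$. Let $\eps>0$. If $R$ is large, the $j$-th term is smaller than $\eps$ outside $I_{jk}(R)$. In view of (b), it remains to show that $|G(\lambda_k,\omega)|\le\eps$ outside $\bigcup_jI_{jk}(R)$ for large $R$ and $k$.

If $|G(\lambda_k,\omega)|>\eps$, then by \eqref{eq:far} some root lies within a distance $\varrho(\eps)$ of $\lambda_k$. For large $k$ this root has large modulus, and its real part is bounded below. So it is of the second kind in \eqref{eq:branch} and belongs to one of the pairs $j$, with $|\phi_j(\omega)-\tau_k|\le\varrho(\eps)+C$. By \eqref{eq:lin}, $\omega\in I_{jk}(\varrho(\eps)+C+1)$. This proves (c).
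\end{proof}

Let $T_{jk}$ be the multiplier whose symbol is the $j$-th term in Lemma~\ref{lem:dec}(c). In the rest of this subsection $\|\cdot\|$ is the operator norm on $L^2$.

\begin{lemma}\label{lem:orth}
If $j\ne l$, then $\|T_{jk}WT_{lk}\|\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $E_{lk}^R$ be the Fourier projection onto $I_{lk}(R)$. We claim that for fixed $R$
\begin{equation}\label{eq:tight}
\sup_k\|(I-E_{lk}^{R'})WE_{lk}^R\|\to0\quad\text{as }R'\to\infty.
\end{equation}
The function $W$ is a uniform limit of step functions with finitely many jumps, and constants contribute nothing for $R'>R$. So we may replace $W$ by the indicator of a half line. Off the diagonal, its kernel in Fourier variables has modulus $(2\pi|\omega-\omega'|)^{-1}$. The squared Hilbert--Schmidt norm of the operator in \eqref{eq:tight} is then a constant times
\[
\int_{|a|\le R}\int_{|a'|>R'}\frac{da'\,da}{(a-a')^2}\le\frac{4R}{R'-R},
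\]
independently of $\omega_{lk}$ and $c_{lk}$. This proves \eqref{eq:tight}.

By Lemma~\ref{lem:dec}(b), $E_{jk}^R=E_{jk}^R(I-E_{lk}^{R'})$ for fixed $R,R'$ and large $k$. Hence $\|E_{jk}^RWE_{lk}^R\|\to0$. Finally $\sup_k\|T_{jk}(I-E_{jk}^R)\|\to0$ as $R\to\infty$, and likewise for $l$.
\end{proof}

\begin{lemma}\label{lem:transport}
The operators $I-T_{jk}W$ are invertible on $L^2$, with inverses bounded uniformly in $k$.
\end{lemma}

\begin{proof}
We may assume $\Gamma_j\ne0$. Write $\Gamma_j(z)=\mathsf C(z-\mathsf A)^{-1}\mathsf B$ with a controllable and observable triple of matrices. For such a triple, the eigenvalues of $\mathsf A$ are exactly the poles of the function represented \cite{Kailath}. The triple $(\mathsf A+\mathsf BW_-\mathsf C,\mathsf B,\mathsf C)$ represents $(I-\Gamma_jW_-)^{-1}\Gamma_j$, and it is again controllable and observable by the Hautus test. By Lemma~\ref{lem:dec}(a), all eigenvalues of $\mathsf A-\sigma$ and of $\mathsf A+\mathsf BW_-\mathsf C-\sigma$ have negative real part.

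Conjugate by $e^{i\omega_{jk}\xi}$ and substitute $\xi=-c_{jk}t$. This preserves operator norms. It turns $T_{jk}$ into $\mathsf C(\partial_t+\sigma-\mathsf A)^{-1}\mathsf B$ and $W$ into $W_k(t)=W(-c_{jk}t)$. Consider
\[
Y'=(\mathsf A+\mathsf BW_k(t)\mathsf C-\sigma)Y.
\]
The coefficient is bounded. On each half line outside $|t|\le\xi_0/c_0$ it is as close as we like to one of the two stable matrices, if $\xi_0$ is large. So the solution operator from $t'$ to $t\ge t'$ is bounded by $Ce^{-c(t-t')}$, with $C,c>0$ independent of $k$. By Young's inequality, $\partial_t+\sigma-\mathsf A-\mathsf BW_k\mathsf C$ has a uniformly bounded inverse on $L^2(\R)$. The required inverse is
\[
I+\mathsf C(\partial_t+\sigma-\mathsf A-\mathsf BW_k\mathsf C)^{-1}\mathsf BW_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:HF}]
Lemmas~\ref{lem:dec} and~\ref{lem:orth} give, in operator norm,
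\[
\T(\lambda_k)=I-\sum_jT_{jk}W+o(1)=\prod_j(I-T_{jk}W)+o(1).
\]
By Lemma~\ref{lem:transport} the product has a uniformly bounded inverse.
\end{proof}

\subsection{From spectral to nonlinear stability}\label{sec:A4}
In this subsection the wave is spectrally stable with gap $\delta$.

\begin{lemma}\label{lem:res}
There is a bounded functional $\ell$ on $H^s$ such that $\mathcal R(\lambda)=\T(\lambda)^{-1}-\lambda^{-1}w_\star'\ell$ extends to a holomorphic family of operators on $H^s$ for $\lambda\in\Omega$. It is bounded on $\Re\lambda\ge-\eta$ for every $\eta<\delta$.
\end{lemma}

\begin{proof}
On $L^2$ the family $\T$ is Fredholm in $\Omega$ and invertible for large $\Re\lambda$. Hence it has index zero and a meromorphic inverse. By Lemma~\ref{lem:fred}(c) the only pole is $0$, and the leading Laurent coefficient has range $\operatorname{span}\{w_\star'\}$. A pole of order two or more would produce a solution of $\T(0)w_1+\dot\T(0)w_\star'=0$. So the pole is simple. Proposition~\ref{prop:HF} now gives the assertion on $L^2$.

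Away from $0$, Lemma~\ref{lem:fred}(b) and \eqref{eq:comm} transfer the uniform bound on $\T^{-1}$ to $H^\kappa$. Interpolation transfers it to $H^s$. The Laurent coefficients at $0$ on $H^s$ are Cauchy integrals, hence restrictions of those on $L^2$.
\end{proof}

For $0<\eta<\delta$ let $Y_\eta$ be the space of $y\in C([0,\infty);H^s)$ with finite norm $|y|_\eta=\sup_te^{\eta t}\|y(t)\|_s$. By \eqref{eq:K}, convolution with $K$ is bounded on $Y_\eta$, and $K_\infty(t)=\int_t^\infty K(t')\,dt'$ maps $H^s$ boundedly into $Y_\eta$. For time independent $g$ we have $K*g+K_\infty g=G(0)g$.

Put $w^\varphi=w_\star(\cdot-\varphi)-w_\star\in H^s$. Since shifts of the wave are solutions, $w^\varphi=G(0)F(w^\varphi)$ and $w_\star'=G(0)Ww_\star'$. Therefore
\begin{equation}\label{eq:stat}
w^\varphi-K*F(w^\varphi)=K_\infty F(w^\varphi),\qquad(I-\K)w_\star'=K_\infty Ww_\star'.
\end{equation}

\begin{proposition}\label{prop:lin}
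Let $0<\eta<\delta$. There are bounded linear maps $\alpha:Y_\eta\to\R$ and $S:Y_\eta\to Y_\eta$ such that $(I-\K)^{-1}h=\alpha(h)w_\star'+Sh$ for all $h\in Y_\eta$.
\end{proposition}

\begin{proof}
We adapt the usual proof of the Gearhart--Pr\"uss theorem. Choose $\eta<\eta'<\eta''<\delta$.

First let $h$ be supported in $[0,2]$ with $\sup\|h\|_s\le1$. The function $w=(I-\K)^{-1}h$ is exponentially bounded, and its Laplace transform is $\tilde w=\T^{-1}\tilde h$. Put $a=\ell(\tilde h(0))$ and $y=w-aw_\star'$. Then
\[
\tilde y(\lambda)=\mathcal R(\lambda)\tilde h(\lambda)+w_\star'\,\ell\Bigl(\frac{\tilde h(\lambda)-\tilde h(0)}{\lambda}\Bigr).
\]
The quotient is the transform of $-\int_t^\infty h$, which is also supported in $[0,2]$. So $\tilde y$ has bounded norm in the $H^s$-valued Hardy space $\mathcal H^2$ of $\Re\lambda>-\eta'$. The Paley--Wiener theorem in Hilbert space \cite[Thm.~1.8.3]{ABHN} gives $\int_0^\infty e^{2\eta't}\|y\|_s^2\,dt\le C$.

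By \eqref{eq:stat}, $y=h_1+\K y$ with $h_1=h-aK_\infty Ww_\star'$ bounded in $Y_{\eta'}$. Hence $y=\sum_{j<N}\K^jh_1+\K^Ny$. By \eqref{eq:K}, the kernel of $\K^N$ is bounded by $Ct^{N\theta-1}e^{-\eta''t}$. For $N\theta\ge1$, Cauchy--Schwarz therefore yields $|y|_{\eta'}\le C$.

For general $h$ with $|h|_\eta\le1$, use a continuous partition of unity $\chi_j\ge0$, $j\ge0$, with supports in $[j-1,j+1]$. The function $w_j=(I-\K)^{-1}(\chi_jh)$ vanishes for $t\le j-1$. By translation invariance in time there are $a_j$ with
\[
|a_j|\le Ce^{-\eta j},\qquad\|w_j(t)-a_jw_\star'\|_s\le Ce^{-\eta j-\eta'(t-j)}\quad\text{for }t\ge j-1.
\]
With $\alpha(h)=\sum_ja_j$ we conclude that
\[
\|w(t)-\alpha(h)w_\star'\|_s\le C\sum_{j\le t+1}e^{-\eta j-\eta'(t-j)}+C\sum_{j>t+1}e^{-\eta j}\le Ce^{-\eta t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of nonlinear stability in Theorem~\ref{thm:main}]
Take a solution on $[0,1]$ of small size $\eps$. By Lemma~\ref{lem:free}, the free wave $h=w-K*F(w)$ extends to $[0,\infty)$ with $|h|_\eta\le C\eps$. By the same lemma and uniqueness for \eqref{eq:volterra}, the global extensions of $u$ correspond exactly to the global solutions of \eqref{eq:volterra} with this $h$. There is at most one.

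We seek it in the form $w=w^\varphi+y$ with $y\in Y_\eta$. Put $F_1(w)=F(w)-Ww$. By \eqref{eq:stat} the equation becomes
\[
(I-\K)y=H(\varphi,y):=h-K_\infty F(w^\varphi)+K*\bigl(F_1(w^\varphi+y)-F_1(w^\varphi)\bigr).
\]
By Proposition~\ref{prop:lin} it suffices to solve
\begin{equation}\label{eq:LS}
y=SH(\varphi,y),\qquad\alpha(H(\varphi,y))=0.
\end{equation}

The map $DF_1$ is continuous and $DF_1(0)=0$. So near $(0,0)$, the Lipschitz constant of $H$ with respect to $y\in Y_\eta$ is arbitrarily small. For fixed $y$, the map $\varphi\mapsto H(\varphi,y)\in Y_\eta$ is continuous. Indeed, the last bracket equals $\int_0^1DF_1(w^\varphi+ry)y\,dr$, and for bounded $\varphi$ the arguments $w^\varphi+ry(t)$ stay in a compact subset of $H^s$.

For small $|h|_\eta+|\varphi|$, the contraction principle thus solves the first equation in \eqref{eq:LS}. The solution $y_\varphi$ is continuous in $\varphi$, and $|y_\varphi|_\eta\le C(|h|_\eta+|\varphi|)$.

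We have $F(w^\varphi)=-\varphi Ww_\star'+o(\varphi)$ in $H^s$, and $\alpha(K_\infty Ww_\star')=1$ by \eqref{eq:stat}. Hence
\[
\alpha(H(\varphi,y_\varphi))=\alpha(h)+\varphi+o(|h|_\eta+|\varphi|).
\]
The intermediate value theorem gives a zero with $|\varphi|\le(\|\alpha\|+1)|h|_\eta$. Then $|\varphi|+|y_\varphi|_\eta\le C\eps$, as required.
\end{proof}

\subsection{From nonlinear to spectral stability}\label{sec:A5}
Let the wave be stable with every rate $\eta\in(0,\delta)$. At this point Section~\ref{sec:A1} is available only with some possibly negative number in place of $\delta$, which suffices on bounded time intervals.

\emph{Step 1: linearization.} Call $w\in C([0,\infty);H^s)$ a \emph{linear solution} if it is driven by $Ww$. Then $h=(I-\K)w$ is a free wave. For $T\ge1$ and small $\eps$, let $w_\eps$ solve \eqref{eq:volterra} on $[0,T]$ with free wave $\eps h$. Then $w_\eps/\eps\to w$ uniformly on $[0,T]$. By uniqueness, $w_\eps$ agrees with the extension in Definition~\ref{def:stab}, whose phase $\varphi_\eps=O(\eps)$ does not depend on $T$. Along a subsequence $\varphi_\eps/\eps\to-a$, and we obtain
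\begin{equation}\label{eq:linstab}
|a|+e^{\eta t}\|w(t)-aw_\star'\|_s\le C_\eta\sup_{[0,1]}\|w\|_s,\qquad t\ge0.
\end{equation}
This extends to complex linear solutions.

\emph{Step 2: singular sequences.} We claim that for $\lambda\in\Omega$ there is no sequence $z_k$ such that $b_k=Q_\star(\lambda,\partial_\xi)z_k$ satisfies
\begin{equation}\label{eq:weyl}
\|b_k\|_s=1,\qquad b_k\rightharpoonup0,\qquad\|\PL(\lambda)z_k\|_s\to0.
\end{equation}
Otherwise $w_k=e^{\lambda t}b_k-(I-\K)^{-1}K*(e^{\lambda t}\PL(\lambda)z_k)$ are linear solutions, and $w_k-e^{\lambda t}b_k\to0$ locally uniformly in $t$. Since $b_k$ becomes orthogonal to $w_\star'$, estimate \eqref{eq:linstab} gives $e^{t\Re\lambda}\le Ce^{-\eta t}$ for all $t$. This is false for $\eta$ close to $\delta$.

Suppose that $P^\pm(\lambda,i\omega)z_0=0$ with $z_0\ne0$, and let $0\ne\chi\in C_c^\infty$. Then $z_k=k^{-1/2}\chi(\xi/k\mp k)e^{i\omega\xi}z_0$ satisfies \eqref{eq:weyl} after normalization. Hence \eqref{D} holds.

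Suppose next that $\lambda\in\sson\cap\Omega$. By Lemma~\ref{lem:fred}(a), $(I-\Gamma(\lambda)W(\xi_0))b_0=0$ for some $\xi_0$ and some unit vector $b_0$. For $y=\nu^{-s}e^{i\nu\xi}\chi b_0$ and $\nu\to\infty$, dominated convergence in Fourier variables gives
\[
\|y\|_s\to\|\chi\|_0,\qquad\|y\|_0\to0,\qquad\|\T(\lambda)y\|_s\to\|(I-\Gamma(\lambda)W)\chi b_0\|_0.
\]
Concentrating $\chi$ at $\xi_0$, we find $y_k\rightharpoonup0$ with $\|y_k\|_s=1$ and $\T(\lambda)y_k\to0$ in $H^s$. Let $z_k$ be the first block of $G(\lambda)Wy_k$. Then $Q_\star z_k=y_k+o(1)$ and $\PL(\lambda)z_k=W\T(\lambda)y_k\to0$. This contradicts the claim, so $\sson\cap\Omega=\emptyset$.

\emph{Step 3: eigenvalues.} Let $z$ be an eigenfunction for $\lambda\in\Omega$. By Lemma~\ref{lem:fred}, $b=Q_\star z\in H^s$, so $e^{\lambda t}b$ is a linear solution. For $\eta$ close to $\delta$, estimate \eqref{eq:linstab} forces $\lambda=0$ and $b\in\operatorname{span}\{w_\star'\}$. If \eqref{eq:chain} had a solution, then $w_1\in H^s$ by the same lemma, and $tw_\star'+w_1$ would be an unbounded linear solution. So $0$ is simple. Theorem~\ref{thm:main} is proved.\qed

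\subsection{The second order system and the freezing method}\label{sec:A6}

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
Assumption~\ref{ass:W} holds by Proposition~\ref{prop:ex}. In the comoving frame, the perturbation of $(u,u_t)$ solves an autonomous semilinear equation in $H^{s+1}\times H^s$. Its linear part generates a $C_0$-group by \eqref{H}. Its nonlinearity is $C^1$ and vanishes at zero, by Lemma~\ref{lem:F}. The norm of the state at time $t$ is equivalent to $\|w(t)\|_s$. So solutions are determined by their Cauchy data, and small data give a solution on $[0,1]$ with $C^{-1}\eps_0\le\eps\le C\eps_0$. The property in Theorem~\ref{thm:wave} is thus equivalent to that of Definition~\ref{def:stab}, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:freeze}]
For $\gamma\in C^2$ with $\gamma(0)=0$, the substitution $v(\xi,t)=u(\xi+\gamma(t),t)$ preserves the class $v_\star+\mathcal{CH}^2$. By the chain rule it makes \eqref{eq:frozen} equivalent to the Cauchy problem for \eqref{eq:wave}. So $u$ must be the solution from Theorem~\ref{thm:wave}, and only $\gamma$ remains to be found.

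Write $U(\xi,t)=u(\xi+\mu_\star t+\varphi,t)=v_\star(\xi)+z(\xi,t)$. Theorem~\ref{thm:wave} and the differential equation give $z\in\mathcal{CH}^2$ and
\begin{equation}\label{eq:z}
\|z\|_2+\|z_t\|_1+\|z_{tt}\|_0\le C\eps_0e^{-\eta t}.
\end{equation}
With $\beta=\gamma-\mu_\star t-\varphi$ we have $\beta(0)=-\varphi$ and
\[
v=U(\cdot+\beta,t),\qquad v_t=(z_t+\beta'U_\xi)(\cdot+\beta,t),\qquad\mu_1=\mu_\star+\beta',\qquad\mu_2=\beta''.
\]
Since $v_\star'\in H^2$, it suffices to show that the phase condition determines a unique $\beta\in C^2$, and that
\begin{equation}\label{eq:beta}
|\beta-\beta_\infty|+|\beta'|+|\beta''|\le C\eps_0e^{-\eta t}.
\end{equation}

The orthogonal condition is invariant under shifts, so it is the explicit formula
\[
\beta'=-\langle z_t,U_\xi\rangle_{L^2}/\|U_\xi\|_0^2 .
\]
The denominator stays close to $\|v_\star'\|_0^2>0$. By \eqref{eq:z}, the right-hand side is $C^1$ and is $O(\eps_0e^{-\eta t})$ together with its derivative. Integration gives \eqref{eq:beta} and $|\beta_\infty|\le C\eps_0$.

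The fixed condition reads
\[
\Psi(\beta)+\langle z(\cdot+\beta,t),\hat v'\rangle_{L^2}=0,\qquad\Psi(\beta)=\langle v_\star(\cdot+\beta)-\hat v,\hat v'\rangle_{L^2}.
\]
Here $\Psi\in C^2$, $\Psi(0)=0$, and $\Psi'\ne0$ on some interval $[-b,b]$, by Assumption~\ref{ass:T}. The second term is $C^2$ in $(\beta,t)$. By \eqref{eq:z} it is $O(\eps_0e^{-\eta t})$ together with its derivatives up to order two. For small $\eps_0$ there is thus exactly one zero $\beta(t)\in[-b,b]$, and it is interior. It is $C^2$ in $t$, and implicit differentiation gives \eqref{eq:beta} with $\beta_\infty=0$. The condition on $u_0$ says that $-\varphi$ is a zero at $t=0$, so $\beta(0)=-\varphi$. A continuous solution starting there cannot reach $\pm b$, which proves uniqueness.
\end{proof}

\end{document}
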